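\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bZ{\mathbb Z}
\def\sA{\mathcal A}\def\sE{\mathcal E}\def\sG{\mathcal G}\def\sU{\mathcal U}
\def\eps{\varepsilon}\def\lam{\lambda}\def\gam{\gamma}\def\Gam{\Gamma}
\def\wt{\widetilde}\def\ol{\overline}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\bf Laws of the iterated logarithm for random walk on the two dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact order of the almost sure upper and lower fluctuations of the
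exit times and the maximal displacement of simple random walk on the uniform
spanning tree of $\bZ^2$, and of the volume of intrinsic balls. The return
probability exceeds $n^{-8/13}$ by a factor whose exact maximal order is
$(\log\log n)^{3/13}$, and falls below it by a maximal factor
$(\log\log n)^{10/13+o(1)}$. We also prove the conjecture of Barlow, Croydon and
Kumagai that the averaged heat kernel satisfies sub-Gaussian bounds with walk
dimension $13/4$.
\end{abstract}

\section{Introduction}

The \emph{uniform spanning tree} (UST) $\sU$ on $\bZ^2$ is the weak limit, as
$n\to\infty$, of a spanning tree of $[-n,n]^2$ picked uniformly at random.
Pemantle \cite{Pem} proved that this limit exists and is a single tree. It can be
sampled by Wilson's algorithm \cite{Wil}: one starts from a root, and repeatedly
attaches to the present tree the loop erasure of a random walk which begins at a
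new vertex and stops when it meets the tree. A loop erased walk takes of order
$r^{5/4}$ steps to travel a distance $r$. The exponent is due to Kenyon
\cite{Ken}, see also \cite{Mas}, and the estimate up to constants to Lawler \cite{Law}.

Let $\bP$ be the law of $\sU$. We denote by $\gam(x,y)$ the path in $\sU$ from $x$
to $y$, by $d(x,y)$ its number of steps, and by $B_d(x,R)$ and $B(x,r)$ the closed
balls in $\bZ^2$ for $d$ and for the Euclidean metric. Let $X$ be the simple random
walk on $\sU$. Its law given $\sU$, when $X_0=x$, is $P^x$, and $P^*$ is the joint
law of the tree and the walk started at $0$. With $\mu_y$ the degree of $y$ in
$\sU$, set
\begin{gather*}
p_n(x,y)=\mu_y^{-1}P^x(X_n=y),\qquad \wt p_n=p_n+p_{n+1},\\
\tau_R=\min\{n:d(0,X_n)>R\},\qquad \wt\tau_r=\min\{n:|X_n|>r\}.
\end{gather*}
We use the abbreviations
\[ \kappa=5/4,\qquad \beta=2+\kappa=13/4,\qquad \ell(t)=\log\log t. \]

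The main theorem of Barlow and Masson \cite[Theorem 1.3]{BM} is that, almost surely,
\[ p_{2n}(0,0)=n^{-8/13+o(1)},\quad \tau_R=R^{13/5+o(1)},\quad
\wt\tau_r=r^{13/4+o(1)},\quad \max_{j\le n}d(0,X_j)=n^{5/13+o(1)}. \]
They bounded the errors by unspecified powers of $\ell$, and their tail estimates
place $R^{-8/5}|B_d(0,R)|$ between $c\ell(R)^{-9}$ and $C\ell(R)^3$ for large $R$.
The scaling limits of the tree and of the walk were later obtained in \cite{BCK17,HS}.

Barlow, Croydon and Kumagai \cite{BCK21} showed that some powers of $\ell$ are
needed. Using comb and spiral configurations, they found scales at which the
normalised volume is as large as $\ell^{1/5}$ or as small as $\ell^{-3/5}$, and
times at which $n^{8/13}p_{2n}(0,0)$ is as small as $\ell^{-1/13}$ or as large as
an unspecified positive power of $\ell$. Such fluctuations were found earlier for
critical branching processes \cite{BK}. They also occur for the UST on $\bZ^3$
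\cite{SW}, and general sufficient conditions are given in \cite{FHK}. As far as we
know, no matching pair of bounds has been available for the UST.

In this paper we determine the powers of $\ell$. We write $a\asymp b$ if $a/b$ lies
between two non-random constants in $(0,\infty)$. We begin with the volume.

\begin{theorem}\label{t:vol}
(a) For $R\ge1$ and $\lam\ge1$,
\[ \bP\big(|B_d(0,R)|\ge\lam R^{8/5}\big)\le Ce^{-c\lam^{5/2}},\qquad
\bP\big(|B_d(0,R)|\le\lam^{-1}R^{8/5}\big)\le Ce^{-c\lam^{5/3}}. \]
(b) $\bP$-a.s.,
\[ \limsup_{R\to\infty}\frac{|B_d(0,R)|}{R^{8/5}\ell(R)^{2/5}}\asymp1,\qquad
\liminf_{R\to\infty}\frac{|B_d(0,R)|}{R^{8/5}\ell(R)^{-3/5}}\asymp1. \]
\end{theorem}

The exponents $5/2$ and $5/3$ replace $1/3$ and $1/9$ in \cite[Theorem 1.2]{BM}.
By (b) and the Borel--Cantelli lemma they cannot be increased. There is one point
of disagreement with \cite[Theorem 1.1]{BCK21}, where the lower limit in (b) is
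stated to be zero. Our result confirms the exponent $3/5$ found there, but shows
that the lower limit is positive, so that the value zero requires a smaller
exponent. We make no use of that statement.

Our main result sharpens each of the four assertions of \cite[Theorem 1.3]{BM}.

\begin{theorem}\label{t:main}
$P^*$-a.s.,
\begin{align}
\limsup_{n\to\infty}\frac{p_{2n}(0,0)}{n^{-8/13}\ell(n)^{3/13}}&\asymp1,&
\liminf_{n\to\infty}\frac{\log\big(n^{8/13}p_{2n}(0,0)\big)}{\log\ell(n)}&=-\frac{10}{13},
\label{e:m1}\\
\limsup_{R\to\infty}\frac{\tau_R}{R^{13/5}\ell(R)^{7/5}}&\asymp1,&
\liminf_{R\to\infty}\frac{\tau_R}{R^{13/5}\ell(R)^{-8/5}}&\asymp1,
\label{e:m2}\\
\limsup_{r\to\infty}\frac{\wt\tau_r}{r^{13/4}\ell(r)^{11/8}}&\asymp1,&
\liminf_{r\to\infty}\frac{\wt\tau_r}{r^{13/4}\ell(r)^{-9/4}}&\asymp1,
\label{e:m3}\\
\limsup_{n\to\infty}\frac{\max_{j\le n}d(0,X_j)}{n^{5/13}\ell(n)^{8/13}}&\asymp1,&
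\liminf_{n\to\infty}\frac{\max_{j\le n}d(0,X_j)}{n^{5/13}\ell(n)^{-7/13}}&\asymp1.
\label{e:m4}
\end{align}
\end{theorem}

Seven of these eight statements are exact up to constants. The second part of
\eqref{e:m1} identifies only the exponent; the lower bound we prove there is
\begin{equation}\label{e:plb}
p_{2n}(0,0)\ge c\,n^{-8/13}\ell(n)^{-10/13}(\log\ell(n))^{-8/13}
\quad\hbox{for all large }n.
\end{equation}

The same methods give averaged estimates.

\begin{theorem}\label{t:ann}
(a) For $R,r,n\ge1$,
\[ P^*(\tau_R\le n)\le C\exp\Big(-c\Big(\frac{R^{13/5}}{n}\Big)^{5/8}\Big),\qquad
P^*(\wt\tau_r\le n)\le C\exp\Big(-c\Big(\frac{r^{13/4}}{n}\Big)^{4/9}\Big). \]
(b) For $x=(x_1,x_2)\in\bZ^2$ and $n\ge1\vee(|x_1|+|x_2|)$,
\[ \frac{c}{n^{8/13}}\exp\Big(-C\Big(\frac{|x|^{13/4}}{n}\Big)^{4/9}\Big)
\le\bE\,\wt p_n(0,x)\le
\frac{C}{n^{8/13}}\exp\Big(-c\Big(\frac{|x|^{13/4}}{n}\Big)^{4/9}\Big). \]
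\end{theorem}

The lower bound in (b) is due to Barlow, Croydon and Kumagai
\cite[Theorem 1.4 and Remark 1.5]{BCK21}. They proved an upper bound with an
unspecified positive exponent in place of $4/9$, and conjectured the one above
(in their notation, $\theta_2=32/45$).

Here is a heuristic account of the exponents. Prescribing the course of $\sU$
through $N$ boxes has probability about $e^{-CN}$, so along a sequence of scales $L$
one sees every design which uses $N\asymp\ell(L)$ boxes. A box of side $r$ adds
$r^{\kappa}$ to the length of a path. Thus a straight path across $B(0,L)$, for which
$r=L/N$, has length $L^\kappa N^{-1/4}$, while a spiral filling $B(0,L)$, for which
$r=LN^{-1/2}$, has length $L^\kappa N^{3/8}$. A hierarchy of straight paths brings all
of $B(0,L)$ within the first distance of $0$, and still uses only $O(N)$ boxes.
Comparing these two lengths with the volume $L^2$ gives Theorem \ref{t:vol}.
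A mean exit time is a length times a volume, and with probability $e^{-CN}$ the walk
multiplies or divides this time by $N$. Since a straight corridor has volume $L^2/N$,
this leads to \eqref{e:m2} and \eqref{e:m3}. The heat kernel is largest in the spiral.
It is smallest when a branching system of thin corridors spreads the walk evenly over
$B(0,L)$ in the mean time $L^\beta N^{-5/4}$ needed to cross one corridor.

To show that nothing more extreme occurs, one has to handle the long range dependence
of $\sU$. We do this by expressing all the local properties that we need in terms of
\emph{monotone} functions of the edge set. The negative association of $\sU$ can then
take the place of independence in a Peierls argument.

The paper is organised as follows. Section \ref{s:block} contains the Peierls argument
and the proof of Theorem \ref{t:vol}(a). In Section \ref{s:exc} we construct the
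exceptional configurations and prove Theorem \ref{t:vol}(b). Theorems \ref{t:main} and
\ref{t:ann} are proved in Section \ref{s:rw}.

The letters $c,C$ stand for positive non-random constants whose values can differ from
one occurrence to the next. Numbered constants keep their values.

\section{Block estimates}\label{s:block}

In this section we show that, outside an event of probability $e^{-N}$, all paths from
$0$ which visit $N$ boxes of a given size are typical. For a tree $U\subset\sU$ we write
$\gam(y,U)$ for the path from $y$ to $U$ and $d(y,U)$ for its length.

We take the following from \cite[Theorems 1.1 and 1.2, Proposition 3.2]{BM}, with the
growth function of that paper replaced by $r^\kappa$, as \cite{Law} allows.

\begin{lemma}\label{l:BM}
(a) For $R>0$ and $\lam\ge1$,
\[ \bP\big(B_d(0,R)\not\subset B(0,\lam R^{4/5})\big)
+\bP\big(|B_d(0,R)|<\lam^{-1}R^{8/5}\big)\le Ce^{-c\lam^{1/9}}. \]
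(b) For $r,\lam\ge1$, $\bP\big(B(0,r)\not\subset B_d(0,\lam r^\kappa)\big)\le C\lam^{-1/4}$.\\
(c) Let $\delta\le1\le t$. Let $U$ be a fixed tree which joins $x$ to $B(x,2t)^c$ and
passes within Euclidean distance $\delta t$ of each point of $B(x,t)$. If $\sU$ is built
by Wilson's algorithm with root $U$, then with probability at least
$1-C\exp(-c\delta^{-1/3})$ every $y\in B(x,t/2)$ satisfies $\gam(y,U)\subset B(x,t)$ and
$d(y,U)\le C(\delta^{1/2}t)^\kappa$.
\end{lemma}

Our other input is negative association, which goes back to Feder and Mihail \cite{FM};
see \cite[Theorem 6.5]{Ly} and \cite[Section 4.2]{LP}. Let $f_1,\dots,f_n$ be nonnegative
functions of a subgraph of $\bZ^2$ which depend on disjoint finite sets of edges. If they
are all increasing, or all decreasing, then
\begin{equation}\label{e:NA}
\bE\prod_if_i(\sU)\le\prod_i\bE f_i(\sU).
\end{equation}
(The inequality holds on finite graphs and passes to the weak limit.)

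We first make Lemma \ref{l:BM}(a) uniform in the centre of the ball. Estimates of this
kind appear in \cite[Section 2]{BCK17}. The short proof below uses a bootstrap over
scales, an idea taken from \cite{ANS}.

\begin{lemma}\label{l:unif}
For each $\eps>0$ there exists $\delta_0>0$ such that, if $\delta\le\delta_0$ and $r\ge1$,
then with probability at least $1-\eps$,
\begin{equation}\label{e:unif}
B_d(x,4\delta r^\kappa)\subset B(x,r/2)\quad\hbox{and}\quad
|B_d(x,\delta r^\kappa)|\ge\delta^2r^2\quad\hbox{for all }x\in B(0,3r).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\le1/4$, and put $\delta_j=2^{-j}\delta$, $\rho_j=\delta_jr^\kappa$,
$v_j=\delta_j^2r^2$ and $r_j=\delta_j^{1/2}r$. Call $x$ \emph{$j$-regular} if
$B_d(x,4\rho_j)\subset B(x,r_j)$ and $|B_d(x,\rho_j)|\ge v_j$. Every vertex is $j$-regular
for large $j$. So if \eqref{e:unif} fails, there are $j\ge0$ and $x\in B(0,3r)$ such that
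$x$ is $(j+1)$-regular but not $j$-regular. Then $B_d(x,\rho_{j+1})$ has at least $v_{j+1}$
points, all in $B(0,4r)$, and each of these points $y$ satisfies
\[ |B_d(y,\rho_{j+1})|<v_j\quad\hbox{or}\quad B_d(y,5\rho_j)\not\subset B(y,r_j-r_{j+1}). \]
By Lemma \ref{l:BM}(a), a given $y$ has this property with probability at most
$C\exp(-c\delta_j^{-1/30})$. By Markov's inequality, \eqref{e:unif} therefore fails with
probability at most $C\sum_j\delta_j^{-2}\exp(-c\delta_j^{-1/30})$, which tends to $0$
with $\delta$.
\end{proof}

In the rest of this section $r\in\{1,2,4,\dots\}$. An \emph{$r$-block} is a set
$Q=(rz+[0,r)^2)\cap\bZ^2$ with $z\in\bZ^2$, and its \emph{colour} is the class of $z$
modulo $5\bZ^2$. Let $Q^+$ and $Q^{++}$ be the unions of the $3\times3$ and $5\times5$
arrays of blocks centred at $Q$. For blocks of one colour the sets $Q^{++}$ are disjoint.

Given a subgraph of $\bZ^2$, let $W(Q)$ be the set of $x\in Q$ which lie on a self-avoiding
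path of the subgraph with both ends outside $Q^+$. Let $M'(Q)$ be the largest number of
points of $Q$ on a self-avoiding path of the subgraph which stays in $Q^+$. Set
\[ M(Q)=|W(Q)|+2M'(Q). \]
This is an increasing function of the edges in $Q^{++}$. By cutting a finite self-avoiding
path $\gam$ of the subgraph at its first and last points outside $Q^+$, we see that
\begin{equation}\label{e:gamQ}
|\gam\cap Q|\le M(Q).
\end{equation}
Let $Z_r=r^{-\kappa}M(Q)$, evaluated at $\sU$, for the block containing $0$. H\"older's
inequality over the $25$ colours and \eqref{e:NA} give, for $\theta>0$ and any finite set
$\sA$ of $r$-blocks,
\begin{equation}\label{e:holder}
\bE\exp\Big(\frac{\theta}{25}\sum_{Q\in\sA}r^{-\kappa}M(Q)\Big)
\le\big(\bE e^{\theta Z_r}\big)^{|\sA|}.
\end{equation}

\begin{lemma}\label{l:exp}
There exists $\theta>0$ such that $\bE e^{\theta Z_r}\le2$ for all $r$.
\end{lemma}

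\begin{proof}
We first show that the family $(Z_r)$ is tight. By Lemma \ref{l:unif} it is enough to show
that \eqref{e:unif} implies $Z_r\le C/\delta$. If $\delta r^\kappa<1$ this follows from
$M(Q)\le3r^2$. Otherwise let $\rho=\lceil\delta r^\kappa\rceil$, so that
$B_d(x,2\rho)\subset Q^+$ for $x\in Q$. Root $\sU$ at $0$, counting each vertex among its own
descendants, and let $H$ be the set of $x\in Q$ which have a descendant at distance $\rho$.
If $y$ is such a descendant, then $B_d(y,\rho)$ consists of descendants of $x$ within distance
$2\rho$ of $x$. A vertex has at most $2\rho+1$ ancestors within this distance, so
\[ |H|\,\delta^2r^2\le(2\rho+1)|Q^+|, \]
and $|H|\le Cr^\kappa/\delta$. If a self-avoiding path continues for $\rho$ steps on both sides
of $x\in Q$, then on one side it descends, and so $x\in H$. Hence $W(Q)\subset H$ and
$M'(Q)\le|H|+2\rho$, which proves tightness.

Now let $Q$ be a $64r$-block, and let $Q'$ range over the $4096$ $r$-blocks in $Q$. Since
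$W(Q)\cap Q'\subset W(Q')$, \eqref{e:gamQ} gives $M(Q)\le3\sum M(Q')$. As
$6\cdot64^{-\kappa}<1/25$, it follows from \eqref{e:holder} that
\[ \bE e^{\theta Z_r}\le2\quad\Longrightarrow\quad\bE e^{2\theta Z_{64r}}\le2^{4096}. \]
By tightness we can choose $t\ge100$ with $\bP(Z_r>t)\le2^{-4098}$ for all $r$. Define $\theta$
by $e^{\theta t}=3/2$. For $r\le32$ we have $Z_r\le t$, so the lemma holds. If it holds for $r$,
then by Cauchy--Schwarz
\[ \bE e^{\theta Z_{64r}}\le e^{\theta t}
+\bP(Z_{64r}>t)^{1/2}\big(\bE e^{2\theta Z_{64r}}\big)^{1/2}\le2, \]
and the lemma follows by induction.
\end{proof}

Given $\delta$ and $r$, put $\rho=\lceil\delta r^\kappa\rceil$ and $v=\delta^2r^2$. Call a vertex
$x$ \emph{heavy} if at least $v$ vertices are joined to $x$ by paths in $\sU$ which have at most
$\rho$ steps and stay in $B(x,r/2)$.

\begin{proposition}\label{p:peierls}
There exist $\delta\in(0,1)$ and $\lam<\infty$ with the following property. For each $r$ and each
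integer $N\ge200$ there is an event $\sG(r,N)$, of probability at least $1-e^{-N}$, on which every
self-avoiding path $\gam$ in $\sU$ started at $0$ satisfies:\\
(1) if $\gam$ meets at most $N$ $r$-blocks, then it has at most $\lam Nr^\kappa$ vertices;\\
(2) if $\gam$ meets exactly $N$ $r$-blocks, then it contains at least $N\rho/50$ heavy vertices,
and there are at least $Nv/50$ vertices $y$ with $d(y,\gam)\le\rho$.
\end{proposition}

\begin{proof}
Call $Q$ \emph{short} if $\sU$ contains a path of fewer than $\rho$ steps from $Q$ to the complement
of $Q^+$, and \emph{thin} if some vertex of $Q^+$ is not heavy. The first event is increasing and the
second is decreasing. Both depend only on the edges in $Q^{++}$, and by Lemma \ref{l:unif} both have
probability at most $\eps$ when $\delta$ is small. A block which is neither short nor thin is \emph{good}.

Let $\sG(r,N)$ be the event that every connected set $\sA$ of $N$ blocks which includes the block of
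$0$ has at least $N/2$ good blocks and satisfies $\sum_{Q\in\sA}M(Q)\le\lam Nr^\kappa$. There are at
most $16^N$ such sets. If $\sA$ has fewer than $N/2$ good blocks, then it contains at least $N/100$
blocks of one colour which are all short or all thin. So by \eqref{e:NA}, \eqref{e:holder} and
Lemma \ref{l:exp},
\[ \bP(\sG(r,N)^c)\le16^N\big(2^{N+1}\eps^{N/100}+2^Ne^{-\theta\lam N/25}\big). \]
This is at most $e^{-N}$ if $\eps$ is small and $\lam$ is large.

For (1), enlarge the set of blocks met by $\gam$ to a connected set of $N$ blocks and use
\eqref{e:gamQ}. For (2), choose at least $N/50$ good blocks of one colour which meet $\gam$, and let
$Q$ be one of them. The path $\gam$ is not contained in $Q^+$, so it has at least $\rho$ vertices in
$Q^+$, and these are heavy. Since a point of $\gam\cap Q$ is heavy, $Q^+$ also contains at least $v$
vertices within distance $\rho$ of $\gam$. The sets $Q^+$ are disjoint, and (2) follows.
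\end{proof}

We fix this value of $\delta$, so that $\rho\asymp r^\kappa$ and $v\asymp r^2$. Define
\[ A(r,N)=\{x:\gam(0,x)\hbox{ meets fewer than $N$ $r$-blocks}\}, \]
and let $\ol A(r,N)$ be this set together with its neighbours in $\sU$. If $z\in\ol A\setminus A$ then
$\gam(0,z)$ meets exactly $N$ blocks. Hence on $\sG(r,N)$,
\begin{gather}
B_d(0,c_1Nr^\kappa)\subset A(r,N)\subset\ol A(r,N)\subset B(0,2Nr)\cap B_d(0,C_1Nr^\kappa),
\label{e:incl}\\
|B_d(0,C_1Nr^\kappa)|\ge c_1Nr^2.\label{e:vlb}
\end{gather}
Write $U_s$ for the component of $0$ in the restriction of $\sU$ to $B(0,s)$. If $s\le N^{1/2}r/4$
then $B(0,s)$ meets at most $N$ blocks, so on $\sG(r,N)$ we also have
\begin{equation}\label{e:Us}
U_s\subset B_d(0,C_1Nr^\kappa).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t:vol}(a)]
It is enough to prove that for $N\ge200$,
\[ \bP\big(|B_d(0,R)|>CN^{2/5}R^{8/5}\big)\le e^{-N},\qquad
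\bP\big(|B_d(0,R)|<cN^{-3/5}R^{8/5}\big)\le e^{-N}. \]
If $R<C_1N$ both events are empty for suitable constants, because $R\le|B_d(0,R)|\le5R^2$. Otherwise,
for the first bound use \eqref{e:incl} with the least $r$ such that $c_1Nr^\kappa\ge R$, and for the
second use \eqref{e:vlb} with the largest $r$ such that $C_1Nr^\kappa\le R$. In both cases
$r\asymp(R/N)^{4/5}$.
\end{proof}

Let $N(r)=\lceil2\ell(r)\rceil$. Then $e^{-N(r)}$ is summable over large powers of $2$, so a.s.
\begin{equation}\label{e:Gas}
\sG(r,N(r))\hbox{ holds for all large }r.
\end{equation}
By \eqref{e:incl}--\eqref{e:Us}, it follows that a.s., for all large $R$ and $s$,
\begin{equation}\label{e:as}
c\,\ell(R)^{-3/5}\le\frac{|B_d(0,R)|}{R^{8/5}}\le C\ell(R)^{2/5},\qquad
U_s\subset B_d\big(0,Cs^\kappa\ell(s)^{3/8}\big).
\end{equation}

\section{Exceptional configurations}\label{s:exc}

In this section we show that $\sU$ imitates any prescribed tree with at most $c\,\ell(L)$ edges, at
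many scales $L$. The method of steering Wilson's algorithm from box to box, and the use of spirals and
straight paths, come from \cite{BCK21}. Here we allow boxes of different sizes, and use \eqref{e:NA}
to control the lengths of the branches.

For large $k$ set
\[ s_k=(k!)^8,\qquad K=\log k,\qquad \delta_k=(\log K)^{-4}, \]
and let $L=L_k$ be the largest power of $2$ not exceeding $s_k/10$. Then $\ell(L)\sim K$. Throughout,
$k$ is assumed to be large, and $o(\cdot)$ refers to $k\to\infty$. We say that a property holds
\emph{frequently} if $\sum k^{-1/2}=\infty$, the sum being over those $k$ for which it holds.

Let $V_k$ be the subtree of $\sU$ spanned by $B(0,s_k)$. By Lemma \ref{l:BM}(a),(b) and
Borel--Cantelli, a.s.\ for all large $k$,
\begin{equation}\label{e:old}
V_{k-1}\subset B_d(0,k^5s_{k-1}^\kappa)\subset B(0,k^5s_{k-1}).
\end{equation}

A \emph{mesh} is a tiling of $[-2L,2L]^2$ by closed dyadic squares, called cells, of side at least
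$s_k/k^2=k^6s_{k-1}$, in which the sides of touching cells differ by a factor of at most $2$. We regard
it as a graph. The vertices are the corners of the cells, and the edges are the segments between
consecutive vertices on the sides of the cells. Each edge $e$ is a full side of some cell; write $|e|$
for its length. We need three elementary facts.

\smallskip\noindent
(M1) Edges with a common endpoint have lengths within a factor of $2$. Edges $e,e'$ with no common
endpoint are at distance at least $|e|/2$. Indeed, the cells touching $e$ cover its
$|e|/2$-neighbourhood in the square and have their corners in $(|e|/2)\bZ^2$.

\smallskip\noindent
(M2) From every vertex except the top right corner, some edge leads up or to the right. The same holds
for the other three diagonal directions.

\smallskip\noindent
(M3) Let $h$ be a function on $[-2L,2L]^2$ with Lipschitz constant at most $1/10$ and
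$3s_k/k^2\le h\le L$. Consider the maximal dyadic squares $Q$ of side at most $\min_Qh$. By maximality,
one which contains $z$ has side in $[h(z)/3,h(z)]$. So these squares form a mesh with at most
$C\int h^{-2}$ vertices, which we call the \emph{mesh of $h$}.

\smallskip
A \emph{pattern} is a subtree $T$ of a mesh which contains $0$. We say that $T$ is \emph{dense at
$(y,t)$} if every point of the plane within distance $2t$ of $y$ is within distance $\delta_kt$ of a
vertex of $T$. A \emph{lift} of an edge $xy$ of $T$ is an edge of $\sU$ whose removal divides the
vertices of $T$ in the same way as does the removal of $xy$ from $T$. The lifts of $xy$ lie on
$\gam(x,y)$, and the lifts of the edges of a path in $T$ occur in the same order along the path in
$\sU$ with the same ends. In either tree, a vertex is \emph{beyond} an edge if that edge separates it
from $0$.

\begin{definition}
Let $S$ be the subtree of $\sU$ spanned by the vertices of $T$. We say that $\sU$ \emph{follows} $T$ if:\\
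(F1) for each edge $xy$ of $T$, $\gam(x,y)\subset B(x,4|x-y|)$ and $d(x,y)\le C_2|x-y|^\kappa$;\\
(F2) each edge $xy$ of $T$ has at least $c_2|x-y|^\kappa$ lifts;\\
(F3) if $y\in\bZ^2$ and $T$ is dense at $(y,t)$, then $\gam(y,S)\subset B(y,t)$ and $d(y,S)\le t^\kappa$.
\end{definition}

The \emph{bush} at $w\in S$ is the set of $y$ for which $\gam(y,S)$ ends at $w$. If $\sU$ follows $T$,
we have two further properties.

\smallskip\noindent
(F4) If $t\ge1$ and $T$ is dense at $(y,t)$ for all $y\in B(w,2t)$, then the bush at $w$ lies in
$B(w,t)\cap B_d(w,t^\kappa)$. Indeed, a bush which left $B(w,t)$ would contain a point $y$ with
$t<|y-w|\le t+1$, contrary to (F3); the second inclusion then follows from (F3).

\smallskip\noindent
(F5) If $e$ is a lift of $xy$, then the component of $0$ in $\sU-e$ is covered by the bushes at points
of the paths $\gam(x',y')$, where $x'y'$ is $xy$ or an edge of the component of $0$ in $T-xy$. This is
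because the paths belonging to all other edges of $T$ lie beyond $e$.

\begin{proposition}\label{p:pattern}
There exist positive constants $a,c_2,C_2$ with the following property. Suppose that for each large $k$
we are given a non-random pattern $T_k$ with at most $aK$ edges. Then a.s.\ $\sU$ follows $T_k$ frequently.
\end{proposition}

\begin{proof}
The event $E_k$ that $\sU$ follows $T=T_k$ is determined by $V_k$. We will show that
\begin{equation}\label{e:cond}
\bP(E_k\mid V_{k-1})\ge k^{-1/2}\quad\hbox{when $k$ is large and \eqref{e:old} holds.}
\end{equation}
By L\'evy's extension of the Borel--Cantelli lemma, a series of uniformly bounded nonnegative adapted
random variables diverges a.s.\ on the event that the series of conditional means diverges. Applied to
$k^{-1/2}\mathbf 1_{E_k}$, this shows that \eqref{e:cond} is sufficient.

We run Wilson's algorithm from the root $V_{k-1}$ with a fixed list of starting points. When the present
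tree is $U$, the conditional law of $\sU$ is $\bP(\,\cdot\mid U\subset\sU)$. By \eqref{e:NA}, this
conditioning does not raise the probability of an increasing event which depends on finitely many edges
outside $U$. Let $x\in\bZ^2$, let $h$ be a power of $2$, and consider the self-avoiding paths of $\sU$ in
$B(x,2h)$ which use no edge of $U$. By Lemma \ref{l:exp} with \eqref{e:gamQ}, and by Lemma \ref{l:unif}:

\smallskip\noindent
(i) the conditional probability that one of them has more than $\lam h^\kappa$ steps is at most
$Ce^{-c\lam}$;\\
(ii) the conditional probability that one of them has ends more than $h/2$ apart and fewer than
$h^\kappa/\lam$ steps tends to $0$ as $\lam\to\infty$, uniformly in $U,x,h$.

\smallskip
List the edges of $T$ as $e_i=x_i^-x_i$, $i\ge1$, so that each $x_i^-$ is $0$ or an earlier $x_j$. Below
$\lam$ is a large absolute constant.

\smallskip\noindent\emph{Step 1: reaching the scale of $e_1$.}
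Let $n=\lceil\log_2K\rceil$ and $z_j=(2^{-j-8}|e_1|,0)$. Start walks at $z_n,z_{n-1},\dots,z_0$ in turn. We
require the walk from $z_j$ to hit the present tree before leaving $B(0,2|z_j|)$, and its loop erasure to
have at most $\lam2^j|z_j|^\kappa$ steps. For $j=n$ the first requirement has probability at least $c/K$,
since the tree contains $B(0,s_{k-1})$ and $|z_n|\le k^8s_{k-1}$. For $j<n$ it has probability at least $c$,
since the tree joins $0$ to $z_{j+1}$, and so is hit if the walk circles $0$ inside $B(0,|z_j|/4)$. By (i),
the second requirement at most halves these lower bounds. Thus with probability at least $K^{-C}$ we obtain
a tree $V$ such that
\[ z_0\in V\subset B(0,|e_1|/128)\cap B_d(0,C|e_1|^\kappa). \]

\noindent\emph{Step 2: the edges of $T$.}
The \emph{tube} of $e_i$ is its $|e_i|/20$-neighbourhood. We start walks at $x_1,x_2,\dots$ in turn, and
will keep the $i$th branch $\pi_i$ in the tube of $e_i$. Write $h=|e_i|$, and let $\xi$ be the coordinate
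along $e_i$ with $\xi(x_i)=0$ and $\xi(x_i^-)=h$. By (M1), the tubes of the other edges at $x_i$ lie in
$\{\xi\le h/10\}$, those of the other edges at $x_i^-$ lie in $\{\xi\ge9h/10\}$, and no further tube meets
that of $e_i$. Also $V$ meets only the tubes of edges at $0$. So the present tree meets the tube of $e_i$
only in $\{\xi\ge9h/10\}$. It joins $x_i^-$ to a point at distance at least $h/512$.

With probability at least an absolute constant $p>0$, a walk from $x_i$ moves along the tube and circles
$x_i^-$ inside $B(x_i^-,h/1000)$, without leaving the tube and without returning to $\{\xi\le h/10\}$ after
reaching $\{\xi\ge9h/10\}$. It then hits the tree, and $\pi_i$ lies in the tube. As loop erasure preserves
order, the last visit of $\pi_i$ to $\{\xi\le h/10\}$ precedes its first visit to $\{\xi\ge9h/10\}$. Call
the part of $\pi_i$ between these visits the \emph{bridge}. By (i) and (ii), with probability at least $p/2$
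all this happens, $\pi_i$ has at most $\lam h^\kappa$ steps, and the bridge has at least $h^\kappa/\lam$ steps.

Suppose that this occurs for every $i$. Each $\pi_j$ ends on the branch of an earlier edge at $x_j^-$, or on
$V$ if $x_j^-=0$. So $\gam(x_i^-,x_i)$ lies in the union of the branches of the at most four edges at $x_i^-$,
together with $V$ if $x_i^-=0$. This gives (F1). A later branch $\pi_j$ which ends on $\pi_i$ does so before the
bridge if $x_j^-=x_i$, and after it otherwise. By induction on $j$, every edge of the bridge is a lift of $e_i$.
This gives (F2).

\smallskip\noindent\emph{Step 3: filling in.}
The present tree is now $U=S\cup V$. Apply Lemma \ref{l:BM}(c), with $\delta=4\delta_k$, to all pairs $(x,t')$
which satisfy its hypothesis, where $x$ is a vertex of $T$ and $t'\in[s_k/k^2,s_k]$ is a power of $2$. There are
at most $CK^2$ pairs, so the conclusion holds for all of them with probability at least
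$1-CK^2\exp(-c(\log K)^{4/3})\ge1/2$.

Assume that it does, and let $T$ be dense at $(y,t)$. Choose a vertex $x$ of $T$ within $\delta_kt$ of $y$ and a
power of two $t'\in(t/4,t/2]$. Since the vertices of $T$ are at least $s_k/k^2$ apart and lie in $[-2L,2L]^2$,
$(x,t')$ is one of our pairs. So $\gam(y,U)\subset B(y,3t/4)$ and $d(y,U)=o(t^\kappa)$. If this path ends in $S$,
(F3) holds for $(y,t)$. If it ends in $V$, then density forces $|e_1|\le C\delta_kt$, because every nonzero vertex
of $T$ is at distance at least $|e_1|/2$ from $0$. The rest of $\gam(y,S)$ lies in $V$, so it has diameter $o(t)$
and length $o(t^\kappa)$, and again (F3) holds.

The three steps succeed with probability at least $\frac12K^{-C}(p/2)^{aK}$. For small $a$ this proves \eqref{e:cond}.
\end{proof}

We now choose patterns. Give an edge $e$ of a mesh the \emph{weight} $|e|^\kappa$. A path of Euclidean length $s$
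whose edges have length at most $h$ has weight at most $sh^{1/4}$. The first two patterns produce traps.

\begin{proposition}\label{p:trap}
Let $R=L^\kappa K^{3/8}$ or $R=L^\kappa K^{-1/4}$. Then a.s.\ the following holds frequently. There are sets $A'$
and $A$, each the component of $0$ in $\sU$ with one edge removed, such that
\begin{equation}\label{e:trap}
B(0,L/4)\subset A'\subset A\subset B(0,2L)\cap B_d(0,CR),\qquad d(A',A^c)\ge cR.
\end{equation}
\end{proposition}

\begin{proof}
In each case we construct a spanning tree $T$ of a mesh with at most $aK$ vertices and cells of side at most
$CLK^{-1/3}$, and edges $f',f$ of $T$ with $f$ beyond $f'$, such that:

\smallskip\noindent
(1) no vertex in $[-L/2,L/2]^2$ is beyond $f'$;\\
(2) each vertex not beyond $f$ lies in $B(0,3L/2)$, and its path to $0$ has weight at most $CR$;\\
(3) the path between $f'$ and $f$ has weight at least $cR$.

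\smallskip\noindent
This is enough. Indeed, suppose that $\sU$ follows $T$, and obtain $A'$ and $A$ by removing lifts of $f'$ and $f$.
Let $t=LK^{-1/4}$, so that $t^\kappa\le R$ and $T$ is dense at $(y,t)$ for all $|y|\le7L/4$. Then
$B(0,L/4)\subset A'$ by (1), (F1) and (F3). The upper bounds on $A$ follow from (2), (F1), (F4) and (F5), and the
bound on $d(A',A^c)$ from (3) and (F2).

For $R=L^\kappa K^{3/8}$, use equal cells of side $h\asymp LK^{-1/2}$, and let $T$ be the square spiral from $0$
through all the vertices. Let $f'$ and $f$ be the edges by which it leaves $[-L/2,L/2]^2$ and $[-L,L]^2$. Then
(1)--(3) hold, since $Kh^\kappa\asymp R$.

For $R=L^\kappa K^{-1/4}$, let $J$ be the largest integer with $8^J\le a'K$, where $a'$ is a small constant. For
$0\le j\le J$ let $\Gam_j$ be the union of the horizontal and vertical lines through $2^{-j}L\bZ^2$, restricted to
$[-2L,2L]^2$. Use the mesh of
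\[ h(z)=\min_{0\le j\le J}\big(h_j+\tfrac1{10}\dist(z,\Gam_j)\big),\qquad h_j=4^j8^{-J}L. \]
We have $h\le2h_J\le CLK^{-1/3}$, and
\[ \int h^{-2}\le C\sum_j2^jL/h_j\le C8^J, \]
so there are at most $aK$ vertices if $a'$ is small. Since $h_j\le2^{-j}L$, each $\Gam_j$ is a union of edges of
length at most $h_j$. By (M2), from any vertex in $[-L,L]^2$ we can move up and to the right until we reach $\Gam_J$,
then along $\Gam_J$ to $\Gam_{J-1}$, and so on, and finally along $\Gam_0$ to $0$. This route stays in $[-L,L]^2$
and has weight at most
\[ C\sum_j2^{-j}Lh_j^{1/4}\le CL^\kappa8^{-J/4}\sum_j2^{-j/2}\le CR. \]
Take a tree of least weight paths from $0$ in the part of the mesh in $[-L,L]^2$. Add the segment from $(L,0)$ to
$(3L/2,0)$, and let $f'$ and $f$ be its first and last edges. On this segment $h=h_0$, so its weight is of order $R$.
Each remaining vertex can be joined to $(3L/2,0)$ without meeting the rest of this tree: move away from the axes to
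the boundary of the mesh, along the boundary to $(2L,0)$, and then to the left. We can therefore complete $T$ with all
remaining vertices beyond $f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:vol}(b)]
One inequality in each statement is contained in \eqref{e:as}. For the others use \eqref{e:trap}. If
$R=L^\kappa K^{-1/4}$ it gives $|B_d(0,CR)|\ge cL^2=cR^{8/5}K^{2/5}$. If $R=L^\kappa K^{3/8}$ it gives
$|B_d(0,cR/2)|\le CL^2=CR^{8/5}K^{-3/5}$.
\end{proof}

The third pattern is a straight corridor.

\begin{proposition}\label{p:corr}
Almost surely the following holds frequently. There is a set $A$, connected in $\sU$, all of whose neighbours $z\notin A$
in $\sU$ satisfy $|z|\ge L$, such that
\[ B(0,s_{k-1})\subset A\subset B(0,2L),\qquad |A|\le CL^2/K,\qquad d(0,A^c)\le CL^\kappa K^{-1/4}. \]
\end{proposition}

\begin{proof}
Use equal cells of side $h\asymp L/K$, and let $T$ be the path with five straight legs through
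\[ (0,0),\ (2L,0),\ (2L,20h),\ (-20h,20h),\ (-20h,-20h),\ (2L,-20h). \]
We choose $h$ so that $T$ has at most $aK$ edges. Suppose that $\sU$ follows $T$, and let $A$ be the component of $0$
in the restriction of $\sU$ to the half plane $\{z_1<L\}$. Let $\Pi$ be the concatenation of the paths $\gam(x,y)$ over
the edges of the last three legs. All of $\Pi$ is beyond a lift of an edge of the second leg, and by (F1) this lift is
outside the half plane. So $A\cap\Pi=\emptyset$. By (F1) again, $\Pi$ separates $0$, within the half plane, from the
complement of $[-25h,L]\times[-25h,25h]$. Hence $A$ lies in this rectangle. Finally
$d(0,A^c)\le d(0,(L,0))\le CLh^{1/4}$, and $A\supset B(0,s_{k-1})$ by \eqref{e:old}.
\end{proof}

For the last pattern we need some electrical notation; see \cite{LP} for background. Let
\[ \sE(f,g)=\sum_{xy\in\sU}(f(x)-f(y))(g(x)-g(y)),\qquad \sE(f)=\sE(f,f),\qquad \|f\|^2=\sum_x\mu_xf(x)^2, \]
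where each edge is counted once. Let $\sE_D(f)$ be the sum over the edges with both ends in $D$. For a finite set $A$
let $\tau(A)$ be the exit time of $X$ from $A$, let $p^A_n$ be the heat kernel of the walk killed at that time, and let
$g_A=\sum_np_n^A$. Then $g_A(x,\cdot)$ is the voltage of the unit current from $x$ to $A^c$. When $x=0$, the current
through an edge of $\sU$, directed away from $0$, is the $P^0$-probability that $X_{\tau(A)}$ is beyond that edge.

\begin{proposition}\label{p:branch}
Let $0<\eps<1/20$. Then a.s.\ the following holds frequently. There are a number $0<\sigma\le C(\eps)LK^{-2/5}$ and a
finite connected set $A\ni0$, whose set of outside neighbours in $\sU$ we call $Y$, such that:\\
(1) $d(0,Y)\le L^\kappa$, and $\|f\|^2\le L^\beta K^{-5/4+4\eps}\sE(f)$ for every $f$ which vanishes outside $A$;\\
(2) $P^0(X_{\tau(A)}=y)\le K^\eps\sigma^2/L^2$ for every $y\in Y$;\\
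(3) there are disjoint connected sets $D_y$, $y\in Y$, with $y\in D_y\subset B_d(y,C\sigma^\kappa)$ and $|D_y|\ge c\sigma^2$.
\end{proposition}

\begin{proof}
Let $b\ge16$ be a power of $2$, to be chosen in terms of $\eps$. Constants which depend on $b$ are written $C_b$.

\smallskip\noindent\emph{The pattern.}
Divide $[0,1]^2$ into $m=b^2/16$ squares of side $4/b$. The \emph{comb} consists of their bottom sides and the left side
of $[0,1]^2$. In the square with lower left corner $u$, \emph{mark} the subsquare $u+[2/b,3/b]^2$, and join $u+(1/b,0)$ to
$u+(2/b,2/b)$ by a simple arc, called a \emph{pipe}. Apart from its ends, the pipe lies in the interior of the square and
outside the marked subsquare. It consists of finitely many horizontal and vertical segments with dyadic rational endpoints.
We take the pipes to be translates of one another, and let them zigzag so that their length $\Lambda$ is at least $m$ times
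the length of the comb. The comb and the pipes form a tree.

Let $\sigma_j=b^{-j}L$, let $J$ be the largest integer with $b^J\le K^{2/5}$, and put $\sigma=\sigma_J$. Place a scaled
\emph{copy} of this tree in $[0,L]^2$; this copy has level $0$. In each marked square of a copy of level $j-1$ place a copy
of level $j$, for $j<J$. Let $\Gam_j$ be the union of the $m^j$ copies of level $j$. Then $\Gam=\bigcup_{j<J}\Gam_j$ is a
tree. The $m^J$ marked squares of the last level have side $\sigma$; we call them \emph{final}. Set
\[ \eta=K^{-\eps},\qquad h_j=b^jLK^{-1+2\eps},\qquad t_j=h_j/\eta,\qquad \rho_j=\Lambda\sigma_jh_j^{1/4}. \]
Note that $t_j\le K^{-1/20}\sigma_j$ for $j\le J$, and that $\rho_{j+1}=b^{-3/4}\rho_j$. We use the mesh of
\[ h(z)=\min_{j<J}\big(h_j+\eta\dist(z,\Gam_j)\big). \]
As $\Gam_j$ consists of at most $C_bb^{2j}$ segments of length at most $\sigma_j$,
\[ \int h^{-2}\le C_b\sum_{j<J}b^{2j}\Big(\frac{\sigma_j}{\eta h_j}+\frac{\log K}{\eta^2}\Big)
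\le C_b\big(JK^{1-\eps}+K^{4/5+2\eps}\log K\big)=o(K). \]

There is $q=q(b)$ such that $\Gam_0\cup\dots\cup\Gam_j$ is a subgraph of the square grid of spacing $2^{-q}\sigma_j$. A cell
meeting $\Gam_j$ has side at most $h_j=o(\sigma_j)$. It follows that $\Gam$ is a subgraph of the mesh, and that it meets each
cell in a corner, one side, two adjacent sides, or not at all. So the part of the boundary of a cell which is off $\Gam$ is
connected. Two vertices off $\Gam$ can be joined by a curve avoiding the tree $\Gam$, and we can push this curve onto the
boundaries of the cells. Hence the vertices off $\Gam$ induce a connected graph.

A pipe of level $j$ is at distance at least $\sigma_j/C_b$ from the lower levels, so $h=h_j$ on it, and its weight lies between
$c\rho_j$ and $\rho_j$. A comb of level $j$ has weight at most $\rho_j/m$. On a final square $h\le3\eta\sigma$, so the square is
a union of cells. By (M2), its vertices are spanned by a tree, inside the square, in which each path to the lower left corner
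has weight at most $C\sigma^\kappa$. Attach these trees to $\Gam$. By the connectedness just proved, we can extend the result to
a spanning tree $T$ of the mesh without adding any further edge at a vertex of $\Gam$.

By Proposition \ref{p:pattern}, $\sU$ frequently follows $T$; suppose that it does. For each final square choose a lift of the
last edge of the pipe leading to it. Let $A$ be the component of $0$ when these lifts are removed, so that $Y$ is the set of
their far endpoints. Each point of $Y$ corresponds to one final square. We say that it \emph{descends} from the copies and pipes
through which $T$ reaches that square.

\smallskip\noindent\emph{Proof of (3).}
Let $D_y$ be the set of vertices beyond the lift ending at $y$ and within $d$-distance $C\sigma^\kappa$ of $y$. These sets are
connected and disjoint. If $u$ is within $\sigma/8$ of the centre of the corresponding final square, then $T$ is dense at
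$(u,\sigma/8)$. So by (F3), $d(u,S)\le\sigma^\kappa$, and $\gam(u,S)$ ends at a point $w$ within $\sigma/4$ of the centre. Let
$xx'$ be an edge of $T$ with $w\in\gam(x,x')$. Then $|x-w|\le4h(x)\le4h(w)+4\eta|x-w|$, so $x$ and $x'$ lie in the final square.
By (F1), $u\in D_y$.

\smallskip\noindent\emph{Proof of (1).}
By (F1), $d(0,Y)\le C\rho_0\le L^\kappa$. For a copy $\Delta$ of level $j$, let $A_\Delta$ be the union of the bushes at points of
$\gam(x,x')$, over the edges $xx'$ of $\Delta$. As in (F5), the sets $A_\Delta$ cover $A$. Within distance $5t_j$ of $\Delta$ we
have $h\le6\eta t_j\le\delta_kt_j$, so (F4) applies to these bushes with $t=t_j$. Fix $y\in Y$ descending from $\Delta$. Then
\[ |A_\Delta|\le C_b\sigma_jt_j,\qquad d(u,y)\le t_j^\kappa+C\rho_j\le C_b\sigma_jt_j^{1/4}\quad\hbox{for }u\in A_\Delta. \]
Since $f(y)=0$, we have $f(u)^2\le d(u,y)\sE_{\gam(u,y)}(f)$. For $j\ge1$, the paths $\gam(u,y)$ lie beyond a lift of the edge by
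which $T$ enters $\Delta$. So the paths belonging to different copies of level $j$ are disjoint. Therefore
\[ \|f\|^2\le C_b\sum_{j<J}\sigma_j^2t_j^{5/4}\,\sE(f)=C_bL^\beta K^{-5/4+15\eps/4}\sum_{j<J}b^{-3j/4}\,\sE(f), \]
which gives (1).

\smallskip\noindent\emph{Proof of (2).}
Let $\nu$ be the law of $X_{\tau(A)}$ under $P^0$, and let $\phi=g_A(0,\cdot)$. Fix a copy of level $j$. Let $I_i$ be the
$\nu$-mass of the points descending from its $i$th pipe, and let $I=\sum_iI_i$. Let $w_i$ be the near endpoint of a lift of the first
edge of this pipe, and let $y\in Y$ descend from the pipe. The path $\gam(w_i,y)$ leads away from $0$ and has at most $C\rho_j$ edges,
each carrying a current in $[0,I_i]$. By (F2), at least $c\rho_j$ of them carry the current $I_i$. Thus
\[ c\rho_jI_i\le\phi(w_i)\le C\rho_jI_i. \]
The path $\gam(w_i,w_{i'})$ has at most $C\rho_j/m$ edges, each carrying a current of size at most $I$, so
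$|\phi(w_i)-\phi(w_{i'})|\le C\rho_jI/m$. Choosing $i'$ with $I_{i'}\le I/m$, we obtain $I_i\le C_3b^{-2}I$ for every $i$, where $C_3$
does not depend on $b$. By induction on the level,
\[ \nu(y)\le C_3^Jb^{-2J}=C_3^J\sigma^2/L^2. \]
We choose $b$ with $b^\eps\ge C_3$; then $C_3^J\le K^\eps$.
\end{proof}

\section{Random walk estimates}\label{s:rw}

In this section we turn the geometric results into estimates on $X$. We will use some standard facts, for which see
\cite{BCK05,LP}. The sequence $p_{2n}(x,x)$ is non-increasing. For a finite set $A$ we have $g_A(x,y)\le d(x,A^c)$, and
\begin{equation}\label{e:std}
E^x\tau(A)\le4|A|\,d(x,A^c),\qquad p_{2n}(0,0)\ge\frac{P^0(\tau(A)>n)^2}{4|A|}.
\end{equation}
If $D$ is connected, $z\in D\subset B_d(z,R)$ and $|D|\ge V$, then averaging the inequality $f(z)^2\le2f(x)^2+2R\sE_D(f)$ over
$x\in D$ gives
\begin{equation}\label{e:sob}
f(z)^2\le\frac2V\sum_{x\in D}f(x)^2+2R\,\sE_D(f).
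\end{equation}
Set $G_n=\sum_{i=0}^np_i$, and let $P$ be the transition operator of $X$.

\begin{lemma}\label{l:green}
Let $\nu$ be a probability measure on a finite set $Y$. Let $D_y$, $y\in Y$, be disjoint connected sets with
$y\in D_y\subset B_d(y,R)$ and $|D_y|\ge V$. Then for $n\ge1$,
\[ \sum_{x,y}\nu(x)\nu(y)G_n(x,y)\le C(R+n/V)\max_y\nu(y). \]
\end{lemma}

\begin{proof}
For $s\in[-1,1]$ we have $\sum_{i=0}^ns^i\le C(1-s+1/n)^{-1}$. By the spectral theorem in $\ell^2(\mu)$, the left side is at most
\[ C\big\langle\nu/\mu,(1-P+1/n)^{-1}\nu/\mu\big\rangle
=C\sup_{f\ne0}\frac{\big(\sum_y\nu(y)f(y)\big)^2}{\sE(f)+\|f\|^2/n}. \]
The numerator is at most $\max\nu\cdot\sum_{y\in Y}f(y)^2$, and by \eqref{e:sob} this sum is at most $2\|f\|^2/V+2R\sE(f)$.
\end{proof}

Taking $Y=\{0\}$ we recover the familiar bound
\begin{equation}\label{e:pub}
p_{2n}(0,0)\le n^{-1}G_{2n}(0,0)\le C\big(R/n+|B_d(0,R)|^{-1}\big).
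\end{equation}

The next estimate bounds the probability of an early exit, both when this is exponentially small and when it is not. Its proof is
a version of the exponential weight method of Agmon \cite{Ag} and Davies \cite{Da}, with a weight which changes only at ancestors
of heavy vertices.

\begin{proposition}\label{p:agmon}
There exist $\alpha_0>0$ and $C_4$ such that on $\sG(r,N)$, for $0<\alpha\le\alpha_0$ and $n\ge1$,
\[ P^0\big(\tau(A(r,N))\le n\big)\le CN^{3/2}\exp\big(C_4\alpha^2nr^{-\beta}-\alpha N/100\big). \]
\end{proposition}

\begin{proof}
Write $A=A(r,N)$, and let $\rho,v$ be as in Proposition \ref{p:peierls}. Root $\sU$ at $0$ and write $x^-$ for the parent of $x$.
Let $H$ be the set of $x\ne0$ which have a heavy descendant in $\ol A$ at distance $\rho$. For $x\in H$, let $D_x$ consist of $x^-$
and the descendants of $x$ within distance $2\rho$ of $x$. This set is connected, has $d$-diameter at most $4\rho$, and contains at
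least $v$ points of $B(0,3Nr)$. A vertex belongs to at most $2\rho+5$ of the sets $D_x$. Therefore $|H|\le C\rho N^2$, and by
\eqref{e:sob}, for any $f$,
\begin{equation}\label{e:trace}
\rho^{-2}\sum_{x\in H}\big(f(x)^2+f(x^-)^2\big)\le C\big(\sE(f)+r^{-\beta}\|f\|^2\big).
\end{equation}

Give the edge $xx^-$ length $1/\rho$ if $x\in H$, and length $0$ otherwise. Let $\psi(x)$ be the resulting distance from $x$ to $A^c$.
If $z\in\ol A\setminus A$, then by Proposition \ref{p:peierls}(2) the path $\gam(0,z)$ contains at least
$N\rho/50-\rho-1\ge N\rho/100$ points of $H$. So $\psi(0)\ge N/100$.

For $q>0$ and $\alpha\le1$ put
\[ u(x)=E^x(1+q)^{-\tau(A)},\qquad w=e^{\alpha\psi}-1,\qquad f=uw. \]
We have $Pu=(1+q)u$ on $A$ and $w=0$ off $A$, so $\sE(u,uw^2)=-q\|f\|^2$. Expanding edge by edge,
\[ \sE(f)+q\|f\|^2=\sE(uw)-\sE(u,uw^2)=\sum_{xy\in\sU}u(x)u(y)(w(x)-w(y))^2. \]
Now $(e^s-e^t)^2\le2e^{s+t}(s-t)^2$ when $|s-t|\le1$, and $ue^{\alpha\psi}\le f+1$. Using \eqref{e:trace} and the bound on $|H|$,
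we obtain
\[ \sE(f)+q\|f\|^2\le\frac{2\alpha^2}{\rho^2}\sum_{x\in H}(f(x)+1)(f(x^-)+1)
\le C_4\alpha^2\Big(\sE(f)+r^{-\beta}\|f\|^2+\frac{N^2}{\rho}\Big). \]
Choose $\alpha_0\le1$ with $C_4\alpha_0^2\le1/2$, and take $q=C_4\alpha^2r^{-\beta}$. Then $\sE(f)\le N^2/\rho$, so by \eqref{e:incl},
$f(0)^2\le d(0,A^c)\sE(f)\le CN^3$. Hence $u(0)\le CN^{3/2}e^{-\alpha N/100}$. Since $P^0(\tau(A)\le n)\le e^{qn}u(0)$, the proof
is complete.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:ann}]
(a) Proposition \ref{p:agmon} with $\alpha=\alpha_0$, together with Proposition \ref{p:peierls}, gives $c_3\in(0,1)$ such that, for
any power of two $h$ and any $N\ge200$,
\begin{equation}\label{e:early}
P^*\big(\tau(A(h,N))\le c_3Nh^\beta\big)\le Ce^{-cN}.
\end{equation}
To bound $P^*(\wt\tau_r\le n)$ we may assume that $n>r$. Let $h$ be the least power of $2$ with $h^{\beta-1}\ge4n/(c_3r)$, and let
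$N=\lfloor r/(2h)\rfloor$. We have $r/h\asymp(r^\beta/n)^{4/9}$, so by adjusting $C$ we may assume that $N\ge200$. Then
$n\le c_3Nh^\beta$ and $A(h,N)\subset B(0,r)$, and \eqref{e:early} gives the bound.

For $\tau_R$ we may assume that $n>R$. Let $h$ be the least power of $2$ with $h^2\ge2C_1n/(c_3R)$, and let
$N=\lfloor R/(C_1h^\kappa)\rfloor$. Now $R/h^\kappa\asymp(R^{13/5}/n)^{5/8}$, and again we may assume that $N\ge200$. Then
$n\le c_3Nh^\beta$, and $A(h,N)\subset B_d(0,R)$ on $\sG(h,N)$. The bound follows as before.

(b) We only have to prove the upper bound, and it is enough to do so for $p_n$ with $n\ge4$. By \eqref{e:pub} with $R=j^{5/13}$ and
Theorem \ref{t:vol}(a), $\bE\,p_{2j}(0,0)^2\le Cj^{-16/13}$. Let $m\ge2$ and $m'=2\lfloor m/2\rfloor$. Then
$2p_m(0,y)^2\le p_{m'}(0,0)^2+p_{m'}(y,y)^2$. By translation invariance and the symmetry of $p_m$,
\[ \bE\sum_yp_m(0,y)p_{m'}(y,y)^2=\bE\sum_yp_m(0,y)p_{m'}(0,0)^2\le\bE\,p_{m'}(0,0)^2. \]
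Hence
\begin{equation}\label{e:cube}
\bE\sum_y\mu_yp_m(0,y)^3\le Cm^{-16/13}.
\end{equation}
Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$, so that $p_n(0,x)=\sum_y\mu_yp_{n_1}(0,y)p_{n_2}(x,y)$. By Cauchy--Schwarz, the terms
with $|y|\ge|x|/2$ contribute at most
\[ P^*\big(|X_{n_1}|\ge|x|/2\big)^{1/2}\Big(\bE\sum_y\mu_yp_{n_1}(0,y)p_{n_2}(x,y)^2\Big)^{1/2} \]
to $\bE\,p_n(0,x)$. By (a), the first factor is at most $C\exp(-c(|x|^\beta/n)^{4/9})$. By the inequality $st^2\le s^3+t^3$ and
\eqref{e:cube}, the second is at most $Cn^{-8/13}$. The other terms have $|y-x|\ge|x|/2$, and are treated in the same way with $0$ and
$x$ exchanged.
\end{proof}

We next give lower bounds for the probabilities of fast and slow exits.

\begin{lemma}\label{l:exit}
(a) Let $A$ be finite and connected, and let $x\in A$ satisfy $d(x,A^c)\le R$. Then for integers $1\le j\le R$,
\[ P^x\big(\tau(A)\le CR|A|/j\big)\ge4^{-j}. \]
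(b) Let $A'$, $A$ and $R$ be as in Proposition \ref{p:trap}, with $k$ large. Then for $x\in A'$ and integers $j\ge1$,
\[ P^x\big(\tau(A)>cjRL^2\big)\ge c^{\,j}. \]
\end{lemma}

\begin{proof}
(a) We may run the walk on the finite tree formed by $A$ and its neighbours, which has at most $5|A|$ vertices. Let
$s=\lceil R/j\rceil$. Cut a shortest path from $x$ to $A^c$ at points $x=z_0,z_1,\dots$ into at most $j$ pieces, all of length $s$
except possibly the last, which may be shorter. Let $n_i$ be the size of the component of $z_i$ when $z_{i-1}$ and $z_{i+1}$ are
deleted (only $z_1$, if $i=0$). A vertex lies in at most two of these components, so $\sum n_i\le10|A|$. From $z_i$ the walk leaves its
component at $z_{i+1}$ with probability at least $1/2$, and by \eqref{e:std} the mean exit time is at most $4sn_i$. So it reaches
$z_{i+1}$ within time $16sn_i$ with probability at least $1/4$. Now use the strong Markov property.

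(b) Let $z$ be the unique outside neighbour of $A$ in $\sU$. Then $g_A(x,y)$ is the number of edges common to $\gam(x,z)$ and
$\gam(y,z)$, so $g_A(x,y)\asymp R$ for $x,y\in A'$. In particular, from $y\in A'$ the walk visits $0$ before $\tau(A)$ with probability
$g_A(y,0)/g_A(0,0)\ge c$. Let $\zeta$ be the number of $n\ge0$ such that $X$ visits $0$ during $[n,\tau(A))$. Then
\[ E^x\zeta=\sum_{y}\mu_yg_A(x,y)\frac{g_A(y,0)}{g_A(0,0)}\ge cRL^2,\qquad
E^x\zeta^2\le2\big(\max_yE^y\tau(A)\big)^2\le C(RL^2)^2. \]
By the Paley--Zygmund inequality, with probability at least $c$ the walk visits $0$ after time $cRL^2$ and before $\tau(A)$. Restart
the walk at the first such visit, and repeat this $j$ times.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
We first prove the bounds which hold at all large scales, and then show that they are attained.

\smallskip\noindent\emph{Bounds on the exit times.}
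Apply Theorem \ref{t:ann}(a) and Borel--Cantelli along the powers of $2$, and use monotonicity in between. For small $c$, this gives
a.s.\ for large $R$ and $r$,
\begin{equation}\label{e:taulb}
\tau_R\ge cR^{13/5}\ell(R)^{-8/5},\qquad \wt\tau_r\ge cr^{13/4}\ell(r)^{-9/4}.
\end{equation}
If $t\ge2\max_xE^x\tau(A)$ is an integer, then $P^0(\tau(A)>jt)\le2^{-j}$. By \eqref{e:std} and \eqref{e:as}, we can take
$t\le CR^{13/5}\ell(R)^{2/5}$ when $A=B_d(0,R)$, and $t\le Cr^{13/4}\ell(r)^{3/8}$ when $A=U_r$. With $j=\lceil3\ell(R)\rceil$ or
$\lceil3\ell(r)\rceil$, Borel--Cantelli gives a.s.\ for large $R$ and $r$,
\begin{equation}\label{e:tauub}
\tau_R\le CR^{13/5}\ell(R)^{7/5},\qquad \wt\tau_r\le Cr^{13/4}\ell(r)^{11/8}.
\end{equation}

\noindent\emph{Bounds on the heat kernel.}
Taking $R=n^{5/13}\ell(n)^{3/13}$ in \eqref{e:pub} and using \eqref{e:as}, we obtain $p_{2n}(0,0)\le Cn^{-8/13}\ell(n)^{3/13}$ for
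large $n$.

For the lower bound, let $r$ be a large power of $2$ and $N=N(r)$. By \eqref{e:Gas} we can apply Proposition \ref{p:agmon} with
$\alpha=300N^{-1}\log N$. If $n\le c_4N^2r^\beta/\log N$, with $c_4$ small, this gives $P^0(\tau(A(r,N))\le n)\le CN^{-1/2}\le1/2$.
Then $p_{2n}(0,0)\ge c(Nr)^{-2}$ by \eqref{e:std}. Given a large $n$, the least admissible $r$ satisfies $N\asymp\ell(n)$ and
$r^\beta\asymp nN^{-2}\log N$. This proves \eqref{e:plb}.

\smallskip\noindent\emph{Exceptional exit times.}
Fix a tree for which \eqref{e:old} and Propositions \ref{p:trap} and \ref{p:corr} hold. For one of the three constructions in those
propositions, let $A_k$ be the set $A$ at stage $k$, when it exists. Put $\chi_k=\wt\tau_{s_k-1}$. Then
$\chi_{k-1}\le\tau(A_k)\le\chi_k$ and $X_{\chi_{k-1}}\in B(0,s_{k-1})$.

Suppose that $I_k$ are intervals with $P^x(\tau(A_k)\in I_k)\ge k^{-1/2}$ for all $x\in B(0,s_{k-1})$. Since $A_k$ exists frequently,
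the strong Markov property and the conditional Borel--Cantelli lemma show that, $P^0$-a.s., $\tau(A_k)-\chi_{k-1}\in I_k$ for infinitely
many $k$. By \eqref{e:tauub}, $\chi_{k-1}\le L^\beta/k$ for large $k$, and by \eqref{e:old}, $d(0,x)\le L^\kappa/k$ for
$x\in B(0,s_{k-1})$. Both are negligible below. Lemma \ref{l:exit}, with $j=\lfloor cK\rfloor$ and $c$ small, supplies such intervals.
So each of the following holds for infinitely many $k$.

For the trap with $R=L^\kappa K^{-1/4}$, by Lemma \ref{l:exit}(b),
\[ \tau_{CR}\ge\tau(A_k)\ge cKRL^2=cR^{13/5}K^{7/5}. \]
For the trap with $R=L^\kappa K^{3/8}$, by Lemma \ref{l:exit}(b) and (a) respectively,
\[ \wt\tau_{2L}\ge cKRL^2=cL^{13/4}K^{11/8},\qquad \tau_{cR}\le CRL^2/K=CR^{13/5}K^{-8/5}. \]
For the corridor, by Lemma \ref{l:exit}(a),
\[ \wt\tau_{L/2}\le C\,(L^\kappa K^{-1/4})(L^2/K)/K=CL^{13/4}K^{-9/4}. \]
Together with \eqref{e:taulb} and \eqref{e:tauub}, these prove \eqref{e:m2} and \eqref{e:m3}. Since $\max_{j\le n}d(0,X_j)>R$ if and
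only if $\tau_R\le n$, \eqref{e:m4} follows from \eqref{e:m2}.

\smallskip\noindent\emph{Exceptional values of the heat kernel.}
In the trap with $R=L^\kappa K^{3/8}$, Lemma \ref{l:exit}(b) with $j=1$ and \eqref{e:std} give $p_{2n}(0,0)\ge cL^{-2}$ for some
$n\asymp L^\beta K^{3/8}$. That is, $p_{2n}(0,0)\ge cn^{-8/13}K^{3/13}$, which completes the first part of \eqref{e:m1}.

Finally, let $\eps$, $\sigma$, $A$ and $Y$ be as in Proposition \ref{p:branch}, let $\nu$ be the law of $X_{\tau(A)}$ under $P^0$, and
let $n=\lceil L^\beta K^{-5/4+5\eps}\rceil$. Then $\sigma^\beta\le C(\eps)L^\beta K^{-13/10}\le n$. Separating the visits to $0$ before
and after $\tau(A)$,
\[ np_{4n}(0,0)\le\sum_{i=2n}^{4n}p_i(0,0)\le\sum_{i\ge2n}p_i^A(0,0)+\sum_{y\in Y}\nu(y)G_{4n}(y,0). \]
By Proposition \ref{p:branch}(1), the killed transition operator has spectral radius at most $1-L^{-\beta}K^{5/4-4\eps}$. So the first
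sum on the right is at most $e^{-2K^\eps}g_A(0,0)\le e^{-2K^\eps}L^\kappa$. A walk from $0$ cannot visit $y\in Y$ before $\tau(A)$, so
\[ G_{4n}(y,0)=G_{4n}(0,y)\le\sum_{x\in Y}\nu(x)G_{4n}(x,y). \]
By Lemma \ref{l:green} and Proposition \ref{p:branch}(2),(3), the second sum is therefore at most
\[ CK^\eps\sigma^2L^{-2}\big(\sigma^\kappa+n\sigma^{-2}\big)\le CnK^\eps L^{-2}. \]
Thus $p_{4n}(0,0)\le CK^\eps L^{-2}$, and so $n^{8/13}p_{4n}(0,0)\le K^{-10/13+5\eps}$ for infinitely many $k$. Letting $\eps\to0$ along
a sequence, and recalling \eqref{e:plb}, we obtain the second part of \eqref{e:m1}.
\end{proof}

\end{document}
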